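# On the Degrees of Freedom of the K-User Interference Channel with an Instantaneous or Non-causal Relay

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we determine the Degrees of Freedom (DoF) region of the $K$-user Gaussian interference channel with a relay that may use its current received symbol and any number of future ones. Suppose that user $k$ has $M_k$ antennas at each end and the relay has $Q\ge\max_k M_k$ antennas. For almost all constant gains, the region is given by $0\le d_k\le M_k$ and $\sum_k(d_k-M_k/2)^+\le Q/2$. In particular, $K$ single-antenna users have exactly $\min\{K,(K+Q)/2\}$ DoF. First, we derive an outer bound that holds for nonlinear relays with unlimited look-ahead. Then, we design a two-slot scheme that uses look-ahead, and we show that a memoryless instantaneous relay can emulate it. Moreover, we find the region of two $M$-antenna users for any numbers of receive and transmit antennas at the relay. This proves that the $3/2$ DoF of Lee and Jafar is optimal. Finally, we show that $\Theta(K)$ separate single-antenna relays are necessary and sufficient to give every user any fixed DoF strictly between $1/2$ and $1$.

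## I. Introduction

At high signal-to-noise ratio, the throughput of a shared wireless medium is governed by its Degrees of Freedom (DoF). The Interference Channel (IFC) with $K$ single-antenna users has $K/2$ DoF for almost all gains [3], [4]. A classical relay, whose transmission depends only on its past observations, does not increase this number [5].

Link delays change the picture. If the direct paths are slower than the path through the relay, the relay can act on a symbol before that symbol reaches the receivers [2]. Mirmohseni, Akhbari and Aref [1] brought this idea to the two-user cognitive IFC. They described the delays by one look-ahead parameter $L$, and they compared instantaneous relaying ($L=1$) with strategies for unlimited look-ahead. We apply their parameter and these two modes of relaying to a problem that they do not consider: the DoF of the $K$-user IFC with an external relay.

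This problem goes back to Lee and Jafar [6], who showed that an instantaneous relay raises the DoF of two single-antenna users from $1$ to at least $3/2$. Liu, Tuninetti and Chung [7] studied two multi-antenna users. They found the best sum DoF of memoryless linear relaying and proved it optimal for certain antenna configurations. A scheme for three multi-antenna users is given in [8]. For $K$ users and frequency-selective gains, [9] gives lower and upper bounds that do not meet in general. If a genie gives all messages to a single-antenna relay, then $(K+1)/2$ DoF is achievable, and it is optimal for odd $K$ [10]. To our knowledge, the DoF without the genie has remained open even for two users and one antenna at every node.

### A. Main contributions and organization

- Section II defines the channel for every value of $L$.
- Section III gives an outer bound for arbitrary relay functions with unlimited look-ahead.
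- Section IV-A shows that a class of linear schemes with look-ahead can be emulated by instantaneous relaying. Sections IV-B to IV-D construct three such schemes.
- Section V characterizes the DoF region for $K$ users and a relay with at least as many antennas as each user. It also characterizes the region for two $M$-antenna users and any relay. Both regions are the same for all $L\ge1$.
- Section VI gives numerical examples, and Section VII concludes the paper.

## II. Channel Models and Preliminaries

We write $X^j=(X_1,\dots,X_j)$ and $x^+=\max(x,0)$. The vector $\mathbf 1$ is all ones, and $e_j$ is a unit vector. For a set $\mathcal A$ of users, $d_{\mathcal A}$ and $R_{\mathcal A}$ denote sums over $\mathcal A$. Signals and matrices with a set as subscript are stacked.

Transmitter $k$ and Receiver $k$ have $M_k$ antennas each, for $k=1,\dots,K$. Let $m=\sum_kM_k$. The relay has $Q_r\ge1$ receive antennas and $Q_t\ge1$ transmit antennas. At time $i$,

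$$
Y_{k,i}=\sum_j H_{kj}X_{j,i}+G_kX_{r,i}+Z_{k,i},\qquad
Y_{r,i}=\sum_jF_jX_{j,i}+Z_{r,i}.\tag{1}
$$

All noise components are independent $\mathcal N(0,1)$ variables. The gains are real, constant and known to all nodes. We stack them as $(H,G,F)$. "Almost all" refers to Lebesgue measure on the gains.

**Definition 1.** A code of length $n$ with look-ahead $L$ consists of:

1. independent uniform messages $W_k\in\{1,\dots,2^{nR_k}\}$;
2. encoders $X_k^n(W_k)$;
3. relay functions $X_{r,i}=f_i\big(Y_r^{\min(n,\,i+L-1)}\big)$;
4. decoders $\hat W_k(Y_k^n)$.

Every transmitter and the relay satisfy $\sum_i\mathbb E\|X_i\|^2\le nP$.

Following [1], $L=0$ is the classical relay, $L=1$ is the instantaneous relay, and $L=\infty$ is unlimited look-ahead. The relay is *memoryless* if $X_{r,i}=f(Y_{r,i})$, which is allowed for every $L\ge1$. We speak of $Q$ *separate relays* when $Q_r=Q_t=Q$ and the $j$th transmit antenna may use only the $j$th receive antenna.

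**Definition 2.** A rate tuple is achievable if the average error probability can be made to vanish as $n\to\infty$. The DoF region $\mathcal D_L$ is the closure of the set of tuples $(d_k)$ for which there are achievable rates with $R_k(P)/(\frac12\log P)\to d_k$ as $P\to\infty$.

The region is convex by time sharing, and it is closed under decreasing any coordinate toward zero.

## III. Outer Bounds on the DoF Region

We form two groups of users and bound their total DoF.

**Theorem 1.** Let $\mathcal A$ and $\mathcal B$ be disjoint sets of users, with $a=\sum_{k\in\mathcal A}M_k$ and $b=\sum_{k\in\mathcal B}M_k$. For almost all gains and every $L\le\infty$, each point of $\mathcal D_L$ satisfies $d_k\le M_k$ and

$$d_{\mathcal A}+d_{\mathcal B}\le\max\{a,\ b+\min(Q_r,Q_t)\}.\tag{2}$$

If $|a-b|\le\max(Q_r,Q_t)$, it also satisfies

$$d_{\mathcal A}+d_{\mathcal B}\le\tfrac12\big(a+b+\max(Q_r,Q_t)\big).\tag{3}$$

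**Remark 1.** Bound (2) is a cooperation bound of a familiar type [7], [10], [14]. The new bound is (3). Each group can exceed its antenna count only by the amount of the other group's information that is hidden from it. We show that the two hidden amounts occupy complementary coordinates of the relay's input-output pair. This pair carries no more information than the relay's input.

*Proof:* See Appendix A. ∎

## IV. Inner Bounds on the DoF Region

Our schemes combine the following strategies.

- **Pairing of channel states.** We code over a few slots whose gains are related so that interference cancels. This idea comes from ergodic alignment and neutralization [11], [12].
- **Look-ahead.** In each slot, the relay may forward what it hears in later slots.
- **Instantaneous relaying.** Our channel has only one state, and the relay may have no access to future symbols. We therefore pack all the slots into one real symbol by real interference alignment [4]. The relay demodulates this symbol and remodulates it. Relays that move integer streams to new directions appear in [6], [13].

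### A. From look-ahead to instantaneous relaying

Let $\mathbb K=\mathbb Q(z)$ be the field of rational functions in finitely many indeterminates. Let $\mu$ be the number of gains in (1). A vector in $\mathbb K^\mu$ is *generic* if its entries are algebraically independent over $\mathbb Q$.

**Definition 3.** A *block scheme* with $T$ slots consists of generic gain vectors $\xi^{(1)},\dots,\xi^{(T)}\in\mathbb K^\mu$ and a $\mathbb K$-linear code for the noiseless version of (1), with gains $\xi^{(t)}$ in slot $t$. Transmitter $k$ encodes $s_k$ data symbols from $\mathbb K$, and Receiver $k$ recovers them exactly. In every slot, each relay may use its observations from all $T$ slots.

Each slot must be generic by itself, but different slots may be related in any way.

**Theorem 2.** If a block scheme exists, then for almost all real gains the point $(s_1/T,\dots,s_K/T)$ is achievable with memoryless relaying. Relays that are separate in the block scheme remain separate.

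*Proof:* Let $x=(x_1,\dots,x_\mu)$ be indeterminates that stand for the gains. By genericity, $g(\xi^{(t)})$ is defined for every $g\in\mathbb Q(x)$. Hence

$$g\cdot v=\big(g(\xi^{(1)})v_1,\dots,g(\xi^{(T)})v_T\big)$$

makes $\mathbb K^T$ a vector space over $\mathbb Q(x)$. This space is countable, so it has a finite or countable basis. Sending the $j$th basis vector to $y^j$ defines an injective $\mathbb Q(x)$-linear map

$$\psi:\mathbb K^T\to\mathbb Q(x)[y].$$

Suppose that transmit antenna $j$ sends the tuple $v^{[j]}\in\mathbb K^T$ over the $T$ slots. Let $x_{[j]}$ be its gain to a given receive antenna. In the block scheme, that antenna observes $\sum_jx_{[j]}\cdot v^{[j]}$, and

$$\psi\Big(\sum_jx_{[j]}\cdot v^{[j]}\Big)=\sum_jx_{[j]}\,\psi(v^{[j]}).\tag{4}$$

Thus, after applying $\psi$, one use of the constant channel performs all $T$ slots.

*Codebook generation:* Let $\mathcal P_\kappa$ be the set of integer polynomials in $z$ of degree at most $\kappa$. Let $\nu_\kappa$ be the number of monomials of degree at most $\kappa$.

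Every signal sent or received in the block scheme is a $\mathbb K$-linear combination of the data symbols. Choose a nonzero $\Delta\in\mathbb Z[z]$ and an integer $\kappa_0$ such that $\Delta$ times each of these finitely many coefficients lies in $\mathcal P_{\kappa_0}$. Restrict each data symbol to the form $\Delta p$, where $p\in\mathcal P_\kappa$ has all its coefficients in $\{1,\dots,q\}$.

Then every antenna sends or receives a tuple $v\in\mathcal P_{\kappa+\kappa_0}^T$ with $\|v\|\le c_1q$. Here $\|v\|$ is the largest absolute value of a coefficient, and the constants $c_j$ do not depend on $q$. Such a tuple has $N=T\nu_{\kappa+\kappa_0}$ integer coefficients.

Now set $x$ equal to the true gains, and choose the real number $y$ as in Appendix B. Represent $v$ by the real number

$$\langle v\rangle=q^{N+1}\,\psi(v)(x,y).$$

User $k$ draws an i.i.d. uniform codebook over its alphabet of $q^{s_k\nu_\kappa}$ data vectors.

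*Encoding:* At each time, every transmitter applies its linear encoder to its current data vector. An antenna that is assigned the tuple $v$ sends $\langle v\rangle$.

*Relaying:* Each receive antenna rounds its current observation to the nearest point of

$$\{\langle v\rangle:\ v\in\mathcal P_{\kappa+\kappa_0}^T,\ \|v\|\le c_1q\}.\tag{5}$$

If the resulting tuples can arise from valid data, the relay applies its linear map from the block scheme and sends the representatives of the result. Otherwise it sends zero. This rule is memoryless.

*Decoding:* Each receiver rounds in the same way and applies its linear decoder. It then decodes its codeword from the $n$ resulting estimates.

By (4), each noiseless observation is the representative of the correct tuple. Appendix B shows that user $k$ achieves $s_k\nu_\kappa/(N+2)$ DoF. This tends to $s_k/T$ as $\kappa\to\infty$, because $\nu_{\kappa+\kappa_0}/\nu_\kappa\to1$. ∎

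### B. K users and one relay

**Theorem 3.** Let $Q=\min(Q_r,Q_t)$. For almost all gains, a memoryless relay achieves every point with

$$0\le d_k\le M_k\quad\text{for all }k,\qquad\sum_{k=1}^K\Big(d_k-\frac{M_k}2\Big)^+\le\frac Q2.\tag{6}$$

*Proof:* If $Q>m$, replacing $Q$ by $m$ does not change (6). So assume $Q\le m$, and use only $Q$ relay antennas on each side. Treat the antenna pairs as $m$ single-antenna users. Call any $Q$ of them *privileged* (subscript $p$) and the rest *ordinary* (subscript $o$).

*Gains of slot 1:* Take matrices of indeterminates $F_p,G_p,H_{pp},A,B,C,D,E$, where the first three are $Q\times Q$. Set

$$
F=F_p\begin{pmatrix}I&A\end{pmatrix},\qquad
G=\begin{pmatrix}I\\C\end{pmatrix}G_p,\qquad
H=\begin{pmatrix}0&B\\D&E\end{pmatrix}+\begin{pmatrix}I\\C\end{pmatrix}H_{pp}\begin{pmatrix}I&A\end{pmatrix}.\tag{7}
$$

There are $m^2+2mQ$ indeterminates and equally many gains. The indeterminates are rational functions of the gains. Hence the gains are generic.

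The relay forms $Y_0=F_p^{-1}Y_r$ and sends $X_r=G_p^{-1}(X_0-H_{pp}Y_0)$, where $X_0$ is chosen below. The noiseless channel becomes

$$Y_0=X_p+AX_o,\qquad Y_p=X_0+BX_o,\qquad Y_o=CX_0+DX_p+EX_o.\tag{8}$$

*Gains of slot 2:* Keep $F_p,G_p,H_{pp}$, and use (7) with

$$(A',B',C',D',E')=(-B,\,-A,\,D,\,C,\,E-CB-DA-I).\tag{9}$$

This substitution is invertible, so slot 2 is also generic. Primes denote its signals.

*Encoding:* The privileged users send $X_p=u$ and $X_p'=v$. The ordinary users send $X_o=X_o'=w$. The relay exchanges its two observations:

$$X_0=Y_0'=v-Bw,\qquad X_0'=Y_0=u+Aw.$$

The first of these equations uses look-ahead.

*Decoding:* By (8) and (9),

$$Y_p=v,\qquad Y_p'=u,$$

$$Y_o=Cv+Du+(E-CB)w,\qquad Y_o'=Cv+Du+(E-CB-I)w.$$

Each privileged receiver sees its two symbols free of interference. Each ordinary receiver obtains its symbol from $Y_o-Y_o'=w$. By Theorem 2, the privileged users achieve $1$ DoF each and the others achieve $1/2$ each.

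Finally, take a point satisfying (6). Assign $\lambda_j=(2d_k/M_k-1)^+$ to each antenna $j$ of user $k$. Then $\lambda\in[0,1]^m$ and $\sum_j\lambda_j\le Q$. Therefore $\lambda$ is dominated by a convex combination of indicator vectors of $Q$-element sets. Time sharing over these privileged sets gives antenna $j$ at least $(1+\lambda_j)/2\ge d_k/M_k$ DoF. ∎

**Remark 2 (Comparison with existing results).** With one antenna at every node, Theorem 3 gives $(K+1)/2$ DoF. For $K=2$, this is the value in [6]. For $K\ge3$, it is the value obtained in [10] with a relay that knows all the messages. Our relay sees only one noisy mixture of the current symbols.

### C. Two users and an arbitrary relay

For $K=2$ and $M_1=M_2=M$, define

$$\gamma=\min\Big\{M,\ Q_r,\ Q_t,\ \tfrac12\max(Q_r,Q_t)\Big\}.$$

**Theorem 4.** For almost all gains, a memoryless relay achieves $(M,\gamma)$ and $(\gamma,M)$.

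**Remark 3.** The scheme uses linear neutralization, as in [7]. We include a proof that covers constant gains and half-integer $\gamma$.

*Proof:* See Appendix C. ∎

### D. Separate relays

**Theorem 5.** Consider $K$ single-antenna users and $Q$ separate memoryless relays. For almost all gains:

1. if $Q\le K$, the sum DoF $K/2+Q/4$ is achievable;
2. if $Q=\ell K$ for an integer $\ell\ge1$, all users simultaneously achieve $1-\frac1{2(\ell+1)}$ DoF.

*Proof:* We first build a block of $T_0$ slots. In each slot, every relay sends the sum of its observations from the other slots of the block. The link from Transmitter $k$ to Receiver $j$ is then a $T_0\times T_0$ matrix $J_{jk}$. Its diagonal entries are $H^{(t)}_{jk}$, and its off-diagonal entries are $(G^{(t)}F^{(t')})_{jk}$.

We will choose generic slots and subspaces $\mathcal V_k\subseteq\mathbb K^{T_0}$ such that

$$u^{\mathsf T}J_{jk}v=H_{jk}\,(\mathbf 1^{\mathsf T}u)(\mathbf 1^{\mathsf T}v)\qquad\text{for }u\in\mathcal V_j,\ v\in\mathcal V_k.\tag{10}$$

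*Case 1:* Let $T_0=2$, and let slot 1 have indeterminate gains $(H,G,F)$. Choose $Q$ privileged users. Let $H_{p\cdot}$ and $H_{\cdot p}$ be their rows and columns of $H$, and let $G_p$ and $F_p$ be their blocks of $G$ and $F$. Slot 2 has gains

$$F'=G_p^{-1}H_{p\cdot},\qquad G'=H_{\cdot p}F_p^{-1},\qquad H'=GF'+G'F-H.$$

We have $H'_{p\cdot}=G_p'F$ and $H'_{\cdot p}=GF_p'$. So this substitution is its own inverse, and slot 2 is generic.

Put $\alpha=(GF'-H)_{jk}$ and $\beta=(G'F-H)_{jk}$. Then

$$J_{jk}=H_{jk}\mathbf 1\mathbf 1^{\mathsf T}+\alpha\,\mathbf 1e_2^{\mathsf T}+\beta\,e_2\mathbf 1^{\mathsf T}.$$

Here $\alpha=0$ if $j$ is privileged, and $\beta=0$ if $k$ is privileged. Take $\mathcal V_k=\mathbb K^2$ for privileged users and $\mathcal V_k=\operatorname{span}\{(1,-1)\}$ for the others. Then (10) holds.

*Case 2:* Let $T_0=\ell+1$ and $\mathcal V_k=\mathbb K^{T_0}$. Take independent indeterminates $H,G^{(1)},\dots,G^{(T_0)}$, and set $H^{(t)}=H$. Let $S_t$ be the $\ell K\times\ell K$ matrix obtained by stacking $G^{(t')}$ for $t'\ne t$. Let $\tilde H$ be a stack of $\ell$ copies of $H$, and set $F^{(t)}=S_t^{-1}\tilde H$. Then $G^{(t')}F^{(t)}=H$ for $t'\ne t$, which gives (10).

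To check genericity, extend $\tilde H$ to an invertible matrix $\tilde S$ over $\mathbb Q(H)$. The entries of $S_t^{-1}\tilde S$ are algebraically independent over $\mathbb Q(H,G^{(t)})$, and $F^{(t)}$ is a submatrix of it.

*Both cases:* Append a second block in which every $H^{(t)}$ and $G^{(t)}$ is negated. Its link matrices are $-J_{jk}$. Next, replace each direct gain $H_{kk}^{(t)}$ in each of the $2T_0$ slots by a new indeterminate, leaving all other gains as they are. The slots remain generic, and the cross links do not change.

Let the columns of $V_k$ be a rational basis of

$$\{(v,v')\in\mathcal V_k\times\mathcal V_k:\ \mathbf 1^{\mathsf T}v=\mathbf 1^{\mathsf T}v'\}.$$

User $k$ precodes with $V_k$ and combines with $V_k^{\mathsf T}$. By (10), the interference from the two blocks cancels.

The desired link of user $k$ is $V_k^{\mathsf T}\Sigma V_k$ plus a matrix that does not involve $\Sigma$, where $\Sigma$ is the diagonal matrix of its new indeterminates. The top-degree part of its determinant is $\det(V_k^{\mathsf T}\Sigma V_k)$. This is nonzero at $\Sigma=I$, so the link is invertible.

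In Case 1, a privileged user sends $3$ symbols in $4$ slots, and every other user sends $2$. In Case 2, each user sends $2\ell+1$ symbols in $2\ell+2$ slots. Theorem 2 completes the proof. ∎

## V. DoF Results

### A. The K-user channel

**Theorem 6.** Let $Q_r=Q_t=Q\ge\max_kM_k$. For almost all gains and every $1\le L\le\infty$,

$$\mathcal D_L=\Big\{(d_k):\ 0\le d_k\le M_k,\quad\sum_{k=1}^K\Big(d_k-\frac{M_k}2\Big)^+\le\frac Q2\Big\}.$$

The sum DoF is $\min\{m,(m+Q)/2\}$.

**Remark 4.** For single-antenna users, the theorem covers every $K$ and every $Q\ge1$. Each relay antenna adds exactly half a DoF until $Q=K$. Access to the current symbol is enough for the whole gain. Memory and further look-ahead add no DoF.

*Proof:* *Achievability:* This is Theorem 3.

*Converse:* Let $\mathcal S=\{k:d_k>M_k/2\}$. Place the users of $\mathcal S$ into two groups one at a time, always choosing a group with the fewest antennas. Then $|a-b|\le\max_kM_k\le Q$. Bound (3) gives $\sum_{k\in\mathcal S}(d_k-M_k/2)\le Q/2$. ∎

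**Corollary 1.** Consider $K$ single-antenna users, and let $Q=\min(Q_r,Q_t)\le K$. For almost all gains and every $L\ge1$, the sum DoF lies between $(K+Q)/2$ and $\lceil(K+Q)/2\rceil$. It is therefore determined whenever $K-Q$ is even.

*Proof:* Apply Theorem 3, and apply (2) with $a=\lceil(K+Q)/2\rceil$ and $b=K-a$. ∎

### B. The two-user channel

**Theorem 7.** Let $K=2$ and $M_1=M_2=M$. For all $Q_r$ and $Q_t$, almost all gains, and every $1\le L\le\infty$,

$$\mathcal D_L=\{(d_1,d_2):\ 0\le d_1,d_2\le M,\quad d_1+d_2\le M+\gamma\}.$$

**Remark 5.** For $Q_r=Q_t=M$, the sum DoF is $3M/2$. In particular, no relay function improves on the $3/2$ DoF of [6]. Compared with [7], the converse holds for nonlinear relays with memory and look-ahead in every antenna configuration.

*Proof:* *Achievability:* Use Theorem 4 and time sharing.

*Converse:* Use Theorem 1 with $a=b=M$. ∎

### C. The number of separate relays

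**Corollary 2.** Consider $K$ single-antenna users, almost all gains, and any $L\ge1$. With $Q\le K$ separate relays, the sum DoF exceeds $K/2$ by at least $Q/4$ and at most $Q/2$. For $1/2<\delta<1$, the least number $Q^*$ of separate relays that gives $\delta$ DoF to every user satisfies

$$(2\delta-1)K\le Q^*\le\Big\lceil\frac{2\delta-1}{2(1-\delta)}\Big\rceil K.$$

*Proof:* Theorem 6 is an outer bound for separate relays. Theorem 5 gives the achievability statements. ∎

**Remark 6.** Cancelling all cross links by scalar amplification takes on the order of $K^2$ relays [15]. Corollary 2 shows that linearly many nonlinear relays recover any fixed fraction, less than one, of the interference-free DoF.

## VI. Numerical Examples

The table lists the sum DoF of single-antenna users. The column for $L=0$ is the known value [4], [5].

| $K$ | $Q$ | One relay, $L=0$ | One relay, $1\le L\le\infty$ | Separate relays, $L\ge1$ |
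|---|---|---|---|---|
| 2 | 1 | 1 | 1.5 | 1.5 |
| 4 | 1 | 2 | 2.5 | 2.5 |
| 10 | 4 | 5 | 7 | 6 to 7 |
| 10 | 10 | 5 | 10 | 7.5 to 10 |
| 10 | 40 | 5 | 10 | 9 to 10 |

## VII. Conclusion

We found the DoF region of the $K$-user IFC with an instantaneous or non-causal relay that has at least as many antennas as each user. We also found the region of two $M$-antenna users for every relay. In both settings, the converse allows unlimited look-ahead, while a memoryless relay is optimal. We have not determined the $K$-user region in general when $Q_r\ne Q_t$, when some user has more antennas than the relay, or when the relays are separate.

## Appendix A: Proof of the Outer Bounds

The bound $d_k\le M_k$ follows from Fano's inequality and $I(W_k;Y_k^n)\le h(Y_k^n)-h(Z_k^n)$.

For the other bounds, fix $P\ge1$ and a sequence of codes with $L=\infty$ and vanishing error. We omit the superscript $n$, and matrices act on each time index separately. Put $\Lambda=\frac n2\log P$. The constants in $O(\cdot)$ depend only on the gains and the antenna numbers, and $n$ is taken large.

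Let $\bar V$ be the componentwise integer part of $V$. Write $V\prec\Omega'$ if some function $g$ satisfies $\mathbb E\|V-g(\Omega')\|^2=O(n)$. We have $V\prec\bar V$. The relation is preserved by fixed linear combinations and by adding channel noise.

**Lemma 1.** Let $V$ have $jn$ real components. If $\mathbb E\|V\|^2=O(nP)$, then $H(\bar V)\le j\Lambda+O(n)$. If $V\prec\Omega'$, then $H(\bar V|\Omega')=O(n)$.

*Proof:* An integer random variable with second moment $\sigma^2$ has entropy at most $\frac12\log\big(2\pi e(\sigma^2+\frac1{12})\big)$. Apply this bound and Jensen's inequality to the components of $\bar V$ for the first claim, and to those of $\bar V-\overline{g(\Omega')}$ for the second. ∎

Let $\mathcal S=\mathcal A\cup\mathcal B$. Let $\Theta$ collect the fractional parts of all channel outputs, including those of the relay. Define

$$\Omega=(W_{\mathcal S^c},\Theta),\qquad\Omega_{\mathcal A}=(\Omega,W_{\mathcal A},\bar Y_{\mathcal A}),\qquad\mathbf X=(X_{\mathcal A},X_{\mathcal B},X_r),$$

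and define $\Omega_{\mathcal B}$ in the same way. Given $\Omega$, the integer part of any output determines that output exactly. In particular, $(\Omega,\bar Y_r)$ determines $X_r$. By (1),

$$\big(X_{\mathcal A},\ H_{\mathcal{AB}}X_{\mathcal B}+G_{\mathcal A}X_r\big)\prec\Omega_{\mathcal A}.\tag{11}$$

**Lemma 2.** If $\mathbf X\prec(\Omega_{\mathcal A},\bar V)$, then

$$nR_{\mathcal S}\le a\Lambda+H(\bar V|\Omega_{\mathcal A})+O(n).$$

The same holds with $(\mathcal B,b)$ in place of $(\mathcal A,a)$.

*Proof:* Let $W$ denote all the messages. Let $h_0$ be the differential entropy of a standard normal variable modulo $1$. It is finite, and shifting the variable does not change it.

Given $W$, the relay's observations are shifts of its noise. Given $(W,Z_r)$, the receivers' observations are shifts of their noises. Hence $h(\Theta|W)\ge n(m+Q_r)h_0$. Since $h(\Theta)\le0$, we get $I(W;\Theta)=O(n)$. It follows that $nR_{\mathcal S}\le H(W_{\mathcal S}|\Omega)+O(n)$.

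By the chain rule,

$$
\begin{aligned}
H(W_{\mathcal S}|\Omega)\le{}&H(\bar Y_{\mathcal A})+H(W_{\mathcal A}|\bar Y_{\mathcal A},\Omega)+H(\bar V|\Omega_{\mathcal A})\\
&+H(\bar Y_{\mathcal B}|\Omega_{\mathcal A},\bar V)+H(W_{\mathcal B}|\bar Y_{\mathcal B},\Omega).
\end{aligned}
$$

The first term is at most $a\Lambda+O(n)$ by Lemma 1. The second and fifth are $o(n)$ by Fano's inequality. The fourth is $O(n)$, because the hypothesis gives $Y_{\mathcal B}\prec(\Omega_{\mathcal A},\bar V)$. ∎

*Proof of (2):* For almost all gains, $(H_{\mathcal{AB}}\ \ G_{\mathcal A})$ has full rank. By (11), Lemma 2 applies when $V$ consists of $(b+Q_t-a)^+$ suitable coordinates of $(X_{\mathcal B},X_r)$. This gives $d_{\mathcal S}\le\max(a,b+Q_t)$.

Next, $(\Omega_{\mathcal B},\bar Y_r)$ determines $X_{\mathcal B}$ and $X_r$. Hence it approximates $H_{\mathcal{BA}}X_{\mathcal A}$ and $F_{\mathcal A}X_{\mathcal A}$. The stack of these two matrices has full rank for almost all gains. Apply Lemma 2 to $\mathcal B$, with $V$ consisting of $Y_r$ and $(a-b-Q_r)^+$ suitable coordinates of $X_{\mathcal A}$. This gives $d_{\mathcal S}\le\max(a,b+Q_r)$. ∎

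For (3), add unused antennas with generic gains so that $Q_r=Q_t=Q$. If $Q\ge a+b$, then (3) follows from $d_k\le M_k$. Otherwise, each of $a,b,Q$ is at most the sum of the other two.

For $\mathbf x=(x_{\mathcal A},x_{\mathcal B},x_r)$, define the relay's noiseless input-output pair

$$\rho(\mathbf x)=(F_{\mathcal A}x_{\mathcal A}+F_{\mathcal B}x_{\mathcal B},\ x_r)\in\mathbb R^{2Q},$$

and the subspaces

$$
\begin{aligned}
\mathcal N_{\mathcal A}&=\{\mathbf x:\ x_{\mathcal A}=0,\ H_{\mathcal{AB}}x_{\mathcal B}+G_{\mathcal A}x_r=0\},\\
\mathcal N_{\mathcal B}&=\{\mathbf x:\ x_{\mathcal B}=0,\ H_{\mathcal{BA}}x_{\mathcal A}+G_{\mathcal B}x_r=0\}.
\end{aligned}
$$

**Lemma 3.** For almost all gains, there are linear maps $\pi_{\mathcal A}$ and $\pi_{\mathcal B}$, each a linear function of $\rho(\mathbf x)$, such that:

- $\pi_{\mathcal A}$ vanishes on $\mathcal N_{\mathcal A}$ and is injective on $\mathcal N_{\mathcal B}$;
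- $\pi_{\mathcal B}$ vanishes on $\mathcal N_{\mathcal B}$ and is injective on $\mathcal N_{\mathcal A}$.

*Proof:* Consider the square matrix

$$\Xi=\begin{pmatrix}0&H_{\mathcal{AB}}&G_{\mathcal A}\\H_{\mathcal{BA}}&0&G_{\mathcal B}\\F_{\mathcal A}&-F_{\mathcal B}&0\end{pmatrix}.$$

Each diagonal block has size at most $\lfloor(a+b+Q)/2\rfloor$. The cyclic shift by this amount therefore moves every index out of its block. So some choice of gains makes $\Xi$ a permutation matrix, and $\det\Xi\ne0$ for almost all gains.

Suppose that $v\in\mathcal N_{\mathcal A}$ and $w\in\mathcal N_{\mathcal B}$ satisfy $\rho(v)=\rho(w)$. Then $v=(0,x_{\mathcal B},x_r)$ and $w=(x_{\mathcal A},0,x_r)$, and $(x_{\mathcal A},x_{\mathcal B},x_r)$ lies in the kernel of $\Xi$. Hence $v=w=0$.

Thus $\rho$ is injective on each of the two subspaces, and their images intersect trivially. Choose a decomposition $\mathbb R^{2Q}=\mathcal E_{\mathcal A}\oplus\mathcal E_{\mathcal B}$ with $\rho(\mathcal N_{\mathcal A})\subseteq\mathcal E_{\mathcal A}$ and $\rho(\mathcal N_{\mathcal B})\subseteq\mathcal E_{\mathcal B}$. Let $\pi_{\mathcal A}$ be the $\mathcal E_{\mathcal B}$-component of $\rho$, and let $\pi_{\mathcal B}$ be its $\mathcal E_{\mathcal A}$-component. ∎

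*Proof of (3):* Put $U_{\mathcal A}=\pi_{\mathcal A}(\mathbf X)$ and $U_{\mathcal B}=\pi_{\mathcal B}(\mathbf X)$. The linear map on the left of (11) has kernel $\mathcal N_{\mathcal A}$. So Lemma 3 gives

$$U_{\mathcal A}\prec\Omega_{\mathcal A},\qquad\mathbf X\prec(\Omega_{\mathcal A},\bar U_{\mathcal B}).$$

By Lemmas 1 and 2,

$$nR_{\mathcal S}\le a\Lambda+H(\bar U_{\mathcal B}|\Omega_{\mathcal A})+O(n)\le a\Lambda+H(\bar U_{\mathcal B}|\bar U_{\mathcal A},\Omega)+O(n).$$

Adding the same inequality with the groups exchanged, we obtain

$$
\begin{aligned}
2nR_{\mathcal S}&\le(a+b)\Lambda+H(\bar U_{\mathcal B}|\bar U_{\mathcal A},\Omega)+H(\bar U_{\mathcal A}|\bar U_{\mathcal B},\Omega)+O(n)\\
&\overset{(a)}{\le}(a+b)\Lambda+H(\bar U_{\mathcal A},\bar U_{\mathcal B}|\Omega)+O(n)\\
&\overset{(b)}{\le}(a+b)\Lambda+H(\bar Y_r)+O(n)\\
&\overset{(c)}{\le}(a+b+Q)\Lambda+O(n).
\end{aligned}
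$$

Step (a) drops $\bar U_{\mathcal B}$ from the last conditioning and uses the chain rule. Step (b) uses Lemma 1 and $\rho(\mathbf X)\prec(\Omega,\bar Y_r)$. Step (c) uses Lemma 1 again. Dividing by $2\Lambda$ and letting $P\to\infty$ proves (3). ∎

## Appendix B: Analysis of the Probability of Error for Theorem 2

We use the following theorem of Kleinbock and Margulis [16].

*Let $f_1,\dots,f_j$ be real analytic on a connected open subset of a Euclidean space, and let $1,f_1,\dots,f_j$ be linearly independent over $\mathbb R$. Then, at almost every point and for every $\epsilon>0$, the inequality*

$$\Big|a_0+\sum_{i=1}^ja_if_i\Big|\le\Big(\max_{i\ge1}|a_i|\Big)^{-j-\epsilon}$$

*has only finitely many integer solutions with $(a_1,\dots,a_j)\ne0$.*

Let $\phi_1,\dots,\phi_N$ be the images under $\psi$ of the monomial basis of $\mathcal P_{\kappa+\kappa_0}^T$. They are linearly independent over $\mathbb Q$, since $\psi$ is injective. They are rational functions of $(x,y)$ with rational coefficients. Hence they are also linearly independent over $\mathbb R$ on every open set where they are defined.

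Apply the theorem with $j=N-1$ and $\epsilon=1$ to the ratios $\phi_i/\phi_N$, on each connected component of their domain. Also discard the null set on which some nonzero integer combination of the $\phi_i$ vanishes. For almost all $(x,y)$, there is then a constant $c_2>0$ such that

$$|\psi(v)(x,y)|\ge c_2\|v\|^{-N}\qquad\text{for all nonzero }v\in\mathcal P_{\kappa+\kappa_0}^T.\tag{12}$$

By Fubini's theorem, for almost every $x$ there is a $y$ for which (12) holds for every $\kappa$, with $c_2$ depending on $\kappa$. Fix such a $y$.

Every transmitted value has magnitude at most $c_3q^{N+2}$, even when the relay errs. So the power constraints hold with

$$q=\lfloor c_4P^{1/(2N+4)}\rfloor.$$

By (12), the minimum distance of the constellation (5) is at least $q^{N+1}c_2(2c_1q)^{-N}=c_5q$. If every noise component is smaller than $c_5q/2$ in magnitude, all relay antennas round correctly. By (4), all receivers then round correctly too. The probability $\eta(P)$ that this fails tends to zero as $P\to\infty$.

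The relays are memoryless and the codebooks are independent and i.i.d. Therefore, averaged over the other users' codebooks, user $k$ sees a discrete memoryless channel from its data vector to its estimate. By Fano's inequality, the mutual information of this channel is at least

$$(1-\eta(P))\,s_k\nu_\kappa\log q-1.$$

By the channel coding theorem, all rates below these values are simultaneously achievable. Dividing by $\frac12\log P$ and letting $P\to\infty$ gives $s_k\nu_\kappa/(N+2)$. ∎

## Appendix C: Proof of Theorem 4

By symmetry and Theorem 2, it suffices to give a two-slot block scheme with $s_1=2M$ and $s_2=s:=2\gamma$. Transposing a linear scheme exchanges precoders with combiners and $Q_r$ with $Q_t$. So we may assume $Q_r\ge Q_t$.

Put $f=\lfloor\gamma\rfloor$ and $g=\lceil\gamma\rceil$. Then $s\le Q_r$ and $g\le\min(M,Q_t)$. The relay uses $s$ receive antennas and $g$ transmit antennas. The two slots have independent indeterminate gains, and a hat denotes the block-diagonal matrix over both slots.

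*Relay matrix:* Let $\Pi$ be the $2g\times s$ matrix with columns $(e_j,0)$ and $(0,e_j)$ for $j\le f$, together with $(e_g,e_g)$ if $s$ is odd. Define

$$\Phi_1=F_2H_{12}^{-1}G_1,\qquad\Phi_2=F_1H_{21}^{-1}G_2,\qquad\Psi=\begin{pmatrix}\hat\Phi_1\Pi&\hat\Phi_2\Pi\end{pmatrix}.$$

Since $g\le M$, the $s\times g$ matrices $\Phi_1$ and $\Phi_2$ can take arbitrary values in each slot. Let their first $f$ columns together be $e_1,\dots,e_{2f}$. If $s$ is odd, let their last columns be $e_s$ and $0$ in slot 1, and $0$ and $e_s$ in slot 2. This makes $\Psi$ a permutation matrix. Hence $\Psi$ is invertible over $\mathbb K$.

The relay applies $\Gamma=-\begin{pmatrix}\Pi&\Pi\end{pmatrix}\Psi^{-1}$. The effective links are $J_{jk}=\hat H_{jk}+\hat G_j\Gamma\hat F_k$.

*Receiver 1:* User 2 precodes with $V=\hat H_{12}^{-1}\hat G_1\Pi$, which has rank $s$. We have $J_{12}V=\hat G_1(\Pi+\Gamma\hat\Phi_1\Pi)=0$. The matrix $J_{11}$ is invertible, because $\Gamma$ does not involve $\hat H_{11}$. So user 1 delivers $2M$ symbols.

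*Receiver 2:* In the same way, $J_{21}\hat H_{21}^{-1}\hat G_2\Pi=0$. So the left kernel of $J_{21}$ has dimension at least $s$. Let the rows of $U$ be a basis of this kernel. Combining with $U$ removes all interference.

A vector $u$ in this left kernel with $u\hat G_2=0$ satisfies $u\hat H_{21}=0$, so it is zero. Hence $U\hat G_2$ has rank at least $s$, and $s$ of its $2g$ columns are independent.

Form a block-diagonal matrix $\hat C$ from $\hat G_2$ as follows. If $s=2g$, change nothing. If $s=2g-1$, move the one unused column to the last position of its slot and replace it by zero. Then $U\hat C\Pi$ has rank $s$.

Since $H_{12}^{-1}G_1$ has full column rank in each slot, some block-diagonal value of $\hat H_{22}$ gives $\hat H_{22}V=\hat C\Pi$. So some $s\times s$ minor of $U\hat H_{22}V$ is a nonzero polynomial in $\hat H_{22}$. None of $U,V,\Gamma$ involves $\hat H_{22}$, so this polynomial is the top-degree part of the same minor of $UJ_{22}V$. Thus $UJ_{22}V$ has rank $s$, and user 2 delivers $s$ symbols. ∎

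## References

[1] M. Mirmohseni, B. Akhbari, and M. R. Aref, "On the capacity of interference channel with causal and non-causal generalized feedback at the cognitive transmitter," arXiv:1202.0204, 2012.

[2] A. El Gamal, N. Hassanpour, and J. Mammen, "Relay networks with delays," *IEEE Trans. Inf. Theory*, 2007.

[3] V. R. Cadambe and S. A. Jafar, "Interference alignment and degrees of freedom of the K-user interference channel," *IEEE Trans. Inf. Theory*, 2008.

[4] A. S. Motahari, S. Oveis-Gharan, M. A. Maddah-Ali, and A. K. Khandani, "Real interference alignment: Exploiting the potential of single antenna systems," *IEEE Trans. Inf. Theory*, 2014.

[5] V. R. Cadambe and S. A. Jafar, "Degrees of freedom of wireless networks with relays, feedback, cooperation, and full duplex operation," *IEEE Trans. Inf. Theory*, 2009.

[6] N. Lee and S. A. Jafar, "Aligned interference neutralization and the degrees of freedom of the 2 user interference channel with instantaneous relay," arXiv:1102.3833, 2011. See also N. Lee and C. Wang, *IEEE Trans. Commun.*, 2013.

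[7] T. Liu, D. Tuninetti, and S.-Y. Chung, "On the DoF region of the MIMO Gaussian two-user interference channel with an instantaneous relay," *IEEE Trans. Inf. Theory*, 2017.

[8] Q. Wang et al., "Degrees of freedom of 3-user MIMO interference channels with instantaneous relay using interference alignment," *KSII Trans. Internet Inf. Syst.*, 2015.

[9] A. H. Abdollahi Bafghi, M. Mirmohseni, and M. Nasiri-Kenari, "Degrees of freedom of a K-user interference channel in the presence of an instantaneous relay," *Entropy*, 2022.

[10] C. Wang and A. Sezgin, "Degrees of freedom of the interference channel with a cognitive helper," *IEEE Commun. Lett.*, 2013.

[11] B. Nazer, M. Gastpar, S. A. Jafar, and S. Vishwanath, "Ergodic interference alignment," *IEEE Trans. Inf. Theory*, 2012.

[12] S.-W. Jeon, S.-Y. Chung, and S. A. Jafar, "Degrees of freedom region of a class of multisource Gaussian relay networks," *IEEE Trans. Inf. Theory*, 2011.

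[13] I. Shomorony and A. S. Avestimehr, "Degrees of freedom of two-hop wireless networks: Everyone gets the entire cake," *IEEE Trans. Inf. Theory*, 2014.

[14] S. A. Jafar and M. J. Fakhereddin, "Degrees of freedom for the MIMO interference channel," *IEEE Trans. Inf. Theory*, 2007.

[15] B. Rankov and A. Wittneben, "Spectral efficient protocols for half-duplex fading relay channels," *IEEE J. Sel. Areas Commun.*, 2007.

[16] D. Y. Kleinbock and G. A. Margulis, "Flows on homogeneous spaces and Diophantine approximation on manifolds," *Ann. of Math.*, vol. 148, 1998.
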